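\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rw}{Related works}
\newtheorem*{mot}{Further questions}
\newtheorem*{plan}{Plan}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Ku}{\mathsf{Ku}}
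\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\RlHom}{\mathrm R\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}

\title{Lines and stability conditions on singular del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pertusi and Yang identified the Hilbert scheme of lines on a smooth complex Fano threefold of Picard rank one, index two and degree $d\geq2$ with a moduli space of stable objects in its Kuznetsov component. We remove the hypotheses on the singularities, the Picard rank and the characteristic. On an integral del Pezzo threefold with base point free polarization, this moduli space consists exactly of the lines and of the Ulrich sheaves of rank one. For $d\geq3$ we identify every moduli space of semistable objects with a Gieseker moduli space, even when the threefold is reducible or non-reduced. For any cubic hypersurface in $\P^4$, these spaces are smooth at stable perfect objects.
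\end{abstract}

\section{Introduction}

Bridgeland's stability conditions \cite{Bri} make it possible to form moduli spaces inside a semiorthogonal component of a derived category. Let $X$ be a smooth complex Fano threefold of Picard rank one and index two. Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} constructed stability conditions on its Kuznetsov component. Pertusi and Yang showed that these lie in one orbit of $\widetilde{\mathrm{GL}}{}^+_2(\R)$. Their main theorem says that, in degree at least two, the moduli space of stable objects with the class of the ideal sheaf of a line is the Hilbert scheme of lines \cite[Theorem 1.1]{PY}. They also proved that all moduli spaces of stable objects are smooth when $X$ is a cubic \cite[Theorem 1.2]{PY}.

In this paper we determine what these theorems become when nothing is assumed on the singularities, the Picard rank or the characteristic. Let $k$ be an algebraically closed field. By a \emph{del Pezzo threefold} we mean a projective Gorenstein $k$-scheme $X$ of pure dimension three, with an ample and globally generated line bundle $\OO_X(1)$, such that
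\[
\omega_X\cong\OO_X(-2),\qquad H^0(\OO_X)=k,\qquad H^1(\OO_X(j))=0\quad\text{for all }j\in\Z.
\]
Its degree $d=\OO_X(1)^3$ is at least two. We do not require $X$ to be normal, reduced or irreducible. The threefolds of \cite{PY} with $d\geq 2$ are examples. So are all quartic double solids, all cubic hypersurfaces in $\P^4$ and all complete intersections of two quadrics in $\P^5$. The \emph{Kuznetsov component} is
\[
\Ku(X)=\{E\in\Db(\Coh X):\RG(E)=\RG(E(-1))=0\}.
\]
The Hilbert polynomial of an object of $\Ku(X)$ has the form
\[
p_v(t)=dr\binom{t+2}{3}+dc\binom{t+1}{2},\qquad v=(r,c)\in\Q^2,
\]
and we call $v$ its \emph{class}. In the setting of \cite{PY}, $r$ is the rank and $c$ is the first Chern class. The ideal sheaf of a line has class $(1,0)$.

We show that slope stability induces a stability condition $\sigma$ on $\Ku(X)$ with central charge $-c+ir$ (Proposition \ref{prop_sigma}). Its orbit $\KK$ is the one studied in \cite{PY} when $X$ is one of their threefolds (Proposition \ref{prop_compare}). The orbit is always preserved by the rotation functor $\Phi=\mathbb L_{\OO_X}(-\otimes\OO_X(1))$ (Proposition \ref{prop_rotation}). We write $M_\sigma(\Ku(X),v)$ for the moduli space of $\sigma$-semistable objects of class $v$. It depends only on $\KK$.

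Our first result concerns the Hilbert scheme of lines $\Sigma(X)$. Recall that a sheaf $U$ on $X$ is \emph{Ulrich} if $\RG(U(-j))=0$ for $j=1,2,3$.

\begin{thm}\label{thm_lines}
Let $X$ be an integral del Pezzo threefold. Then $M=M_\sigma(\Ku(X),(1,0))$ is a projective scheme, and all the objects it parametrizes are stable. The map $\ell\mapsto\II_\ell$ is a closed embedding $\Sigma(X)\to M$, and it is a local isomorphism at every line not contained in the singular locus of $X$. The other points of $M$ are exactly the sheaves $U(-1)$ with $U$ an Ulrich sheaf of rank one.

In particular, if $X$ has isolated singularities, then $\Sigma(X)\to M$ is an isomorphism if and only if $X$ has no Ulrich sheaf of rank one.
\end{thm}

If $X$ is smooth with Picard group generated by $\OO_X(1)$, there is no such Ulrich sheaf, and we recover \cite[Theorem 1.1]{PY} for $d\ge2$. On singular threefolds the additional points do occur. For example, an integral cubic has an Ulrich sheaf of rank one precisely when its equation is the determinant of a $3\times3$ matrix of linear forms \cite{Bea}.

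The second result treats other classes. Let $M_X(p)$ be the projective moduli scheme of Gieseker semistable sheaves on $X$ with Hilbert polynomial $p$.

\begin{thm}\label{thm_gieseker}
Let $X$ be a del Pezzo threefold of degree $d$, and let $v=(r,c)$ with $r>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $-1+\frac1d<\frac cr\leq-\frac1d$;
\item[(b)] $X$ is integral and $r+dc=1$.
\end{enumerate}
Then the $\sigma$-(semi)stable objects of class $v$ are, up to even shifts, exactly the Gieseker (semi)stable sheaves with Hilbert polynomial $p_v$, and
\[
M_\sigma(\Ku(X),v)\cong M_X(p_v).
\]
If $d\geq3$, every nonzero class is sent, up to sign, to a class satisfying \emph{(a)} by one of $\mathrm{id}$, $\Phi$, $\Phi^{-1}$. Thus for $d\ge3$ every moduli space of $\sigma$-semistable objects is a Gieseker moduli space on $X$, and in particular is projective.
\end{thm}

For no $X$ can the interval in (a) be enlarged, and for $d=2$ the rotation functor does not turn all semistable objects into sheaves (Section \ref{sec_endpoints}).

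Finally, we extend the smoothness theorem of \cite{PY} to all cubics. Stability conditions are taken with respect to the lattice $\Lambda\subset\Q^2$ of classes of objects of $\Ku(X)$.

\begin{thm}\label{thm_cubic}
Let $X\subset\P^4_k$ be any cubic hypersurface.
\begin{enumerate}
\item[(i)] The scheme $M_\sigma(\Ku(X),v)$ is smooth at every stable object which is a perfect complex. In particular, if $X$ is smooth, all moduli spaces of stable objects are smooth, in every characteristic.
\item[(ii)] The scheme $M_\sigma(\Ku(X),v)$ is non-empty for every nonzero $v\in\Z^2$.
\item[(iii)] The orbit $\KK$ is a connected component of $\Stab(\Ku(X))$.
\end{enumerate}
\end{thm}

The proofs use no wall-crossing. The main step is the inequality $h^1(G(-1))\leq h^1(G)$ for sheaves $G$ whose slopes are at most $-\frac1d$, together with its dual (Proposition \ref{prop_key}). It implies that cutting an object of $\Ku(X)$ at a slope in $[-1+\frac1d,-\frac1d]$ gives two objects of $\Ku(X)$.

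\begin{rw}
For smooth complex cubics, lines were first described as stable objects in \cite{BMMS}. Comparisons with moduli of sheaves on smooth threefolds were obtained for the class $(2,0)$ in \cite{Qin}, for the class $(0,1)$ in \cite{APR}, and on cubics for the classes $(3,-1)$ and $(4,-1)$ in \cite{BBF} and \cite{MY}. The last two comparisons are instances of Theorem \ref{thm_gieseker}(a) and (b). For smooth complex cubics, parts (ii) and (iii) of Theorem \ref{thm_cubic} are proved in \cite{LLPZ}, and part (iii) also in \cite{FLM}. We deduce (ii) from \cite{LLPZ} by specialization, and we derive (iii) from (ii) as is done there.

Liu and Mao \cite{LM} extended tilt stability to singular schemes and constructed stability conditions on the Kuznetsov components of certain singular Fano threefolds. Gepner stability conditions on hypersurface categories are studied in \cite{ALT}. Our construction is independent of these. The induction in Proposition \ref{prop_BG} follows the proofs of restriction theorems by elementary modifications, due to Bogomolov and Langer (see \cite[Section 7.3]{HL} and \cite{La1}). The idea of reading $H^2$ as morphisms to $\OO_X(-2)[1]$ in a tilted heart, used in Lemma \ref{lem_H2}, comes from \cite{Li} and \cite{BLMS}.
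\end{rw}

\begin{mot}
We do not treat degree one, where $\OO_X(1)$ has a base point. In degree two we describe the moduli spaces only for the classes in Theorem \ref{thm_gieseker}(b) and their rotations. It would also be useful to know for which degenerations of a smooth cubic the moduli spaces vary in a flat family.
\end{mot}

\begin{plan}
Section 2 contains the inequalities for sheaves. In Section 3 we construct $\sigma$ and study the rotation functor. Theorems \ref{thm_gieseker} and \ref{thm_lines} are proved in Section 4, and Theorem \ref{thm_cubic} in Section 5.
\end{plan}

\section{Slope stability on del Pezzo threefolds}

In this section we fix the notation, prove a weak Bogomolov inequality, and deduce two inequalities for intermediate cohomology. Throughout, $X$ is a del Pezzo threefold of degree $d$, and $\OO=\OO_X$.

\subsection{Numerical invariants and tilted hearts}

For $E\in\Db(X)$, Serre duality gives
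\begin{equation}\label{eq_serre}
\Ext^i(E,\OO(j))\cong H^{3-i}(E(-2-j))^*.
\end{equation}
Hence $H^2(\OO(j))=0$ for all $j$. A general section of $\OO(1)$ is a nonzerodivisor which vanishes somewhere, so $H^0(\OO(j))=0$ for $j<0$. It follows that $\chi(\OO(t))=d\binom{t+2}3+t+1$ and $h^0(\OO(1))=d+2$. As $h^0(\OO(1))\geq4$, we have $d\geq2$. Since $X$ is Cohen--Macaulay,
\begin{equation}\label{eq_depth}
\RlHom(T,\OO)\in\D^{\geq2}\quad\text{for every sheaf $T$ of dimension at most one.}
\end{equation}
Here $\D^{\geq n}$ and $\D^{\leq n}$ refer to the standard t-structure, whose cohomology sheaves are denoted by $\HH^i$.

Define additive functions $r,c,s,f$ on $\Db(X)$ by
\[
\chi(E(t))=d\,r(E)\binom{t+2}3+d\,c(E)\binom{t+1}2+s(E)\,t+\chi(E),\qquad f=r+dc.
\]
The numbers $dr$, $dc$, $s$ are integers, and $r$ is the rank if $X$ is integral. We have
\[
s(E)=\chi(E)-\chi(E(-1)),\qquad c(E(1))=c(E)+r(E),\qquad s(E(-1))=s(E)-d\,c(E).
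\]
A sheaf with $r=0$ has $c\geq0$. A sheaf has $r=c=0$ if and only if it has dimension at most one, and then $s\geq0$.

A sheaf on $X$ is called \emph{pure} if it has no nonzero subsheaf of dimension at most two. Its slope is $\mu=c/r$. A pure sheaf $E$ is \emph{slope semistable} (resp.\ \emph{slope stable}) if $\mu(F)\leq\mu(E)$ (resp.\ $<$) for all $F\subset E$ with $0<r(F)<r(E)$; see \cite[Section 1.6]{HL}. For any sheaf, $\mu^+$ and $\mu^-$ denote the largest and smallest Harder--Narasimhan slopes, where sheaves of dimension at most two have slope $+\infty$. We set $\mu^\pm(0)=\mp\infty$. The functor $\mathcal Hom(-,\OO)$ is an exact duality on pure sheaves modulo sheaves of dimension at most one. It changes the sign of slopes and preserves slope semistability.

For $\gamma\in\R$ put
\[
\D_{>\gamma}=\{E\in\D^{\leq0}:\mu^-(\HH^0(E))>\gamma\},\qquad
\D_{\leq\gamma}=\{E\in\D^{\geq0}:\mu^+(\HH^0(E))\leq\gamma\}.
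\]
These define a bounded t-structure, with heart $\Coh^\gamma(X)=\D_{>\gamma}\cap\D_{\leq\gamma}[1]$. Thus $\Hom(\D_{>\gamma},\D_{\leq\gamma})=0$, and each $E$ sits in a triangle $E_{>\gamma}\to E\to E_{\leq\gamma}$. If $E\in\D^{\geq0}$, then $E_{>\gamma}$ is a subsheaf of $\HH^0(E)$. A subobject of a sheaf in $\Coh^\gamma(X)$ is again a sheaf. On $\Coh^\gamma(X)$ we have $c-\gamma r\geq0$. Equality holds exactly when $\HH^0$ has dimension at most one and $\HH^{-1}$ is zero or slope semistable of slope $\gamma$.

\subsection{A weak Bogomolov inequality}

Let $S\in|\OO(1)|$ be cut out by a nonzerodivisor, so that $\omega_S\cong\OO_S(-1)$. The slope of a two-dimensional sheaf $Q$ on $S$ is $\mu_S(Q)=s(Q)/(d\,c(Q))$, the invariants being computed on $X$. Thus $\mu_S(E|_S)=\mu(E)$ for a pure sheaf $E$.

\begin{lemma}\label{lem_O}
The sheaves $\OO_X$ and $\OO_S$ are slope stable of slope zero on $X$ and $S$, respectively.
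\end{lemma}

\begin{proof}
Let $Y$ be $X$ or $S$, and let $\OO_W$ be a proper nonzero quotient of $\OO_Y$ of pure dimension $\dim Y$. Cut $Y$ by general sections of $\OO(1)$ to a curve $C$. Then $\omega_C\cong\OO_C$ and $H^0(\OO_C)=k$. As $\OO_{W\cap C}$ is a proper nonzero quotient of $\OO_C$, we get $H^1(\OO_{W\cap C})^*=\Hom(\OO_{W\cap C},\OO_C)=0$. So $\chi(\OO_{W\cap C})>0$, and this number is a positive multiple of the slope of $\OO_W$.
\end{proof}

For $j\in\Z$ set $b_j(E)=s(E(-j))-r(E)$. This function vanishes on $\OO(j-1)$ and $\OO(j)$, and
\[
b_1=s-f,\qquad b_0=s-r,\qquad b_{-1}=s+dc+(d-1)r,\qquad b_j-b_{j+1}=d(c-jr).
\]

\begin{prop}\label{prop_BG}
If all Harder--Narasimhan slopes of a sheaf $E$ lie in $[j-1,j]$, then $b_j(E)\leq0$.
\end{prop}

\begin{proof}
For a nonzero pure sheaf $E$ put $\varepsilon(E)=b_j(E)$, where $j-1\leq\mu(E)\leq j$. This number is well defined, lies in $\frac1d\Z$, and is invariant under twists. It suffices to prove $\varepsilon(E)\leq0$ for slope semistable $E$. We may assume $-1<\mu(E)\leq0$.

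We first check that $\varepsilon(E)$ is bounded above when $r(E)$ is fixed. Choose a finite morphism $\pi\colon X\to\P^3$ with $\pi^*\OO_{\P^3}(1)=\OO(1)$, and $m$ such that $(\pi_*\OO)(m)$ is globally generated. The slope of a direct image is an increasing affine function of the slope on $X$. If $F\subset\pi_*E$ is the maximal destabilizing subsheaf, the $\OO$-submodule of $E$ generated by $F$ is a quotient of a sum of copies of $F(-m)$. Semistability of $E$ gives $\mu(F)\leq\mu(\pi_*E)+m$ on $\P^3$. So the Harder--Narasimhan factors of $\pi_*E$ have bounded ranks and degrees. In any characteristic, the discriminant of slope semistable sheaves of given rank on $\P^3$ is bounded below \cite[Section 3]{La1}. Hence $\ch_2(\pi_*E)$ is bounded above, and so is $\varepsilon(E)$.

Suppose the claim fails. Choose a counterexample $E$ with $r(E)$ minimal, and then with $\varepsilon(E)$ maximal. Let $\mu=\mu(E)\in(-1,0]$. For general $S$, the sheaf $E|_S$ has pure dimension two; this is \cite[Corollary 1.1.14]{HL} applied to $\pi_*E$. We claim that $E|_S$ is slope semistable.

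If not, take a quotient $E|_S\to Q$ with $\mu_S(Q)<\mu$, and let $E'=\ker(E\to Q)$. Since $E(-1)\subset E'\subset E$, the Harder--Narasimhan slopes of $E'$ lie in $[\mu-1,\mu]$. Consider the additive function
\[
L=b_0-d\mu\,(c-\mu r)=b_{-1}-d(1+\mu)\bigl(c-(\mu-1)r\bigr).
\]
The first expression gives $L\leq\varepsilon$ on pure sheaves with slope in $[-1,\mu]$. The second gives $L\leq\varepsilon$ on those with slope in $[\mu-1,-1]$. Moreover $L(E)=\varepsilon(E)$ and $L(Q)=s(Q)-d\mu\,c(Q)<0$, so
\[
L(E')>\varepsilon(E)>0.
\]
If $E'$ is slope semistable, this contradicts the maximality of $\varepsilon(E)$. Otherwise its Harder--Narasimhan factors have $\varepsilon\leq0$ by the minimality of $r(E)$, so $L(E')\leq0$, again a contradiction. This proves the claim.

By Lemma \ref{lem_O}, $H^2(E|_S)^*=\Hom(E|_S,\OO_S(-1))=0$, and $H^0(E|_S)=0$ if $\mu<0$. If $\mu=0$, consider the abelian category of slope semistable sheaves of slope zero on $S$, modulo sheaves of finite length. There $\OO_S$ is simple, and its endomorphism ring is $k$ because $S$ is Cohen--Macaulay. So $H^0(E|_S)\otimes\OO_S\to E|_S$ is injective. In both cases $s(E)=\chi(E|_S)\leq h^0(E|_S)\leq r(E)$. This says $\varepsilon(E)\leq0$, contrary to the choice of $E$.
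\end{proof}

\begin{cor}\label{cor_sub}
If $F\subset\OO^{\oplus n}$ and $\mu^+(\OO^{\oplus n}/F)\leq1$, then $f(F)\leq s(F)$.
\end{cor}

\begin{proof}
The slopes of the quotient lie in $[0,1]$, so $b_1(F)=-b_1(\OO^{\oplus n}/F)\geq0$.
\end{proof}

\subsection{Intermediate cohomology}

\begin{lemma}\label{lem_H2}
Let $F$ be a sheaf with $\mu^-(F)>-1+\frac1d$ and $H^0(F)=H^1(F(-1))=0$. Then $s(F)\leq0$.
\end{lemma}

\begin{proof}
We work in the heart $\Coh^{-1}(X)$, which contains $F$, $\OO$, $\OO(1)$ and $\OO(-2)[1]$. Let $I$ be a nonzero subobject of $\OO(-2)[1]$. The quotient is $G[1]$ for a sheaf $G$ with $\mu^+(G)\leq-1$, and there is an exact sequence
\[
0\to\HH^{-1}(I)\to\OO(-2)\to G\to\HH^0(I)\to0.
\]
It shows that $\mu^-(G)\geq-2$. By Proposition \ref{prop_BG}, $b_{-1}(I)=b_{-1}(G)\leq0$. Moreover $(c+r)(I)>0$. Indeed, otherwise $\HH^{-1}(I)=0$, as $\OO(-2)$ has no subsheaf of slope $-1$. Then $I$ is a sheaf of dimension at most one, contradicting \eqref{eq_depth}.

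If $H^2(F)\neq0$, then \eqref{eq_serre} gives a nonzero morphism $F\to\OO(-2)[1]$. Pass to its kernel and repeat. The function $c+r$ takes values in $\frac1d\Z_{\geq0}$ and drops at each step, so the process stops. We obtain an exact sequence
\[
0\to F'\to F\to J\to0
\]
in $\Coh^{-1}(X)$, where $H^2(F')=0$ and $J$ is an iterated extension of subobjects of $\OO(-2)[1]$.

The sheaf $\HH^0(J)$ is a quotient of $F$, so $J\in\Coh^{-1+1/d}(X)$ and $(dc+(d-1)r)(J)\geq0$. Therefore $s(J)\leq b_{-1}(J)\leq0$.

The object $F'$ is a sheaf with $\mu^-(F')>-1$, so $H^3(F')=H^3(F'(-1))=0$. Also $H^0(F')\subset H^0(F)=0$, hence $H^0(F'(-1))=0$. Finally, $\Hom(\OO(1),\OO(-2)[1])=0$ gives $\Hom(\OO(1),J)=0$, so $H^1(F'(-1))\subset H^1(F(-1))=0$. Thus
\[
s(F')=-h^1(F')-h^2(F'(-1))\leq0,
\]
and $s(F)=s(F')+s(J)\leq0$.
\end{proof}

\begin{prop}\label{prop_key}
\begin{enumerate}
\item[(i)] If $G\in\D_{\leq-1/d}$, then $h^1(G(-1))\leq h^1(G)$.
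\item[(ii)] If $E\in\D_{>-1+1/d}$, then $h^2(E)\leq h^2(E(-1))$, with equality only if both vanish.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Set $V=H^0(\OO(1))$, $B=H^1(G(-1))$ and $A=H^1(G)$. Let $m\colon V\otimes B\to A$ be the multiplication map, and consider the complex
\[
P=\bigl[\,V\otimes B\otimes\OO\xrightarrow{\ (\mathrm{ev},-m)\ }(B\otimes\OO(1))\oplus(A\otimes\OO)\,\bigr]
\]
with terms $P^0$, $P^1$ in degrees $0$, $1$. The tautological morphism $P^1[-1]\to G$ vanishes on $P^0[-1]$, so it extends to a morphism $u\colon P\to G$. We have $H^0(P)=0$, and $u$ induces an isomorphism $H^1(P(-1))\cong B$. Moreover
\begin{equation}\label{eq_fP}
f(\HH^0(P))-f(\HH^1(P))=f(P)=\dim B-\dim A.
\end{equation}

Let $F=P_{>-1/d}\subset\HH^0(P)$. The cone of $F\to P$ lies in $\D_{\leq-1/d}$, so it receives no nonzero morphism from $\OO(1)$. Hence $H^1(F(-1))\to H^1(P(-1))\cong H^1(G(-1))$ is injective. As $\Hom(F,G)=0$, we get $H^1(F(-1))=0$. Also $H^0(F)=0$, so $s(F)\leq0$ by Lemma \ref{lem_H2}.

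On the other hand, $P^0/F$ is an extension of a subsheaf of $P^1$ by $\HH^0(P)/F$, so $\mu^+(P^0/F)\leq1$. Corollary \ref{cor_sub} gives $f(F)\leq s(F)\leq0$. Since $F$ is pure with slopes greater than $-\frac1d$, it is zero. Thus $\mu^+(\HH^0(P))\leq-\frac1d$ and $f(\HH^0(P))\leq0$. The sheaf $\HH^1(P)$ is a quotient of $P^1$, so $f(\HH^1(P))\geq0$, with equality only if it has dimension at most one. Now (i) follows from \eqref{eq_fP}.

(ii) Apply the above to $G=\RlHom(E,\OO(-1))$. This complex lies in $\D^{\geq0}$, and $\mu^+(\HH^0(G))<-\frac1d$. By \eqref{eq_serre}, $B=H^2(E)^*$ and $A=H^2(E(-1))^*$, which gives the inequality.

Suppose that $\dim A=\dim B$. By \eqref{eq_fP}, the sheaf $\HH^0(P)$ is zero or slope semistable of slope $-\frac1d$, and $T=\HH^1(P)$ has dimension at most one. Then $\Hom(\HH^0(P),G)=0$, and \eqref{eq_depth} gives
\[
\Hom(T[-1],G)=\Hom\bigl(E,\RlHom(T,\OO(-1))[1]\bigr)=0.
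\]
So $u=0$, which forces $B=0$ and then $A=0$.
\end{proof}

\section{Stability conditions on the Kuznetsov component}

In this section we construct $\sigma$, compare it with the stability conditions of \cite{BLMS}, and show that its orbit is preserved by the rotation functor.

\subsection{Construction of $\sigma$}

\begin{prop}\label{prop_restrict}
Let $F\to E\to G$ be a triangle with $E\in\Ku(X)$, $F\in\D_{>-1+1/d}$ and $G\in\D_{\leq-1/d}$. Then $F$ and $G$ belong to $\Ku(X)$.
\end{prop}

\begin{proof}
Let $j\in\{0,-1\}$. We have $H^i(G(j))=0$ for $i\leq0$, and $H^i(F(j))=0$ for $i\geq3$ by \eqref{eq_serre}. Since $H^i(G(j))\cong H^{i+1}(F(j))$, the only groups that can be nonzero are $H^1(G(j))\cong H^2(F(j))$. Proposition \ref{prop_key}(i) gives $h^2(F(-1))\leq h^2(F)$. By Proposition \ref{prop_key}(ii), both vanish.
\end{proof}

Consequently, for $\gamma\in[-1+\frac1d,-\frac1d]$, the category $\A^\gamma=\Coh^\gamma(X)\cap\Ku(X)$ is the heart of a bounded t-structure on $\Ku(X)$. Put $Z=-c+ir$. For $\gamma\in\R$, let $\phi_\gamma\in(0,1)$ be defined by $-\cot(\pi\phi_\gamma)=\gamma$. This is the phase of $Z(v)$ when $v$ has $r>0$ and slope $\gamma$. We abbreviate
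\[
\phi_-=\phi_{-1+1/d},\qquad\phi_+=\phi_{-1/d}.
\]
A nonzero sheaf of dimension at most one is not in $\Ku(X)$, as its Hilbert polynomial cannot have two roots. So a nonzero $E\in\A^\gamma$ has either $c-\gamma r>0$, or $c-\gamma r=0$ and $r<0$. In other words,
\begin{equation}\label{eq_half}
Z(E)\in\R_{>0}\,e^{i\pi(\phi_\gamma,\phi_\gamma+1]}.
\end{equation}

\begin{prop}\label{prop_sigma}
There is a stability condition $\sigma=(\PP,Z)$ on $\Ku(X)$, with respect to $\Lambda$, such that $\PP((\phi_+,\phi_++1])=\A^{-1/d}$.
\end{prop}

\begin{proof}
By \eqref{eq_half}, $e^{-i\pi\phi_+}Z$ is a stability function on $\A^{-1/d}$. Its imaginary part is a positive multiple of $f$, so it has discrete image. Harder--Narasimhan filtrations therefore exist provided $\A^{-1/d}$ is noetherian \cite[Proposition 4.10]{MS}.

Let $E_1\subsetneq E_2\subsetneq\cdots\subset E$ be an infinite chain. The numbers $f(E_n)$ stabilize, so after dividing by a term of the chain we may assume that they vanish. Then $-r(E_n)=r(\HH^{-1}(E_n))$ is strictly increasing, lies in $\frac1d\Z$, and is at most $r(\HH^{-1}(E))$. This is impossible. The support property holds because $Z$ is injective on $\Lambda\otimes\R$.
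\end{proof}

We denote by $\KK$ the $\widetilde{\mathrm{GL}}{}^+_2(\R)$-orbit of $\sigma$. To recognize its other hearts we use a standard lemma; compare \cite[Lemma 8.11]{BMS}.

\begin{lemma}\label{lem_heart}
Let $\phi\leq\theta\leq\phi+1$, and let $\mathcal C\subset\PP((\phi,\phi+2])$ be the heart of a bounded t-structure on $\Ku(X)$. If $Z(E)\in\R_{>0}e^{i\pi(\theta,\theta+1]}$ for all nonzero $E\in\mathcal C$, then $\mathcal C=\PP((\theta,\theta+1])$.
\end{lemma}

\begin{proof}
We have $\mathcal C=\langle\mathcal F[1],\mathcal T\rangle$ for a torsion pair $(\mathcal T,\mathcal F)$ in $\PP((\phi,\phi+1])$. The central charge of a nonzero object has phase in $(\theta,\phi+1]$ if the object is in $\mathcal T$, and in $(\phi,\theta]$ if it is in $\mathcal F$. As $\mathcal T$ is closed under quotients and $\mathcal F$ under subobjects, we get $\mathcal T\subset\PP((\theta,\phi+1])$ and $\mathcal F\subset\PP((\phi,\theta])$. An inclusion of hearts is an equality.
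\end{proof}

\begin{prop}\label{prop_compare}
\begin{enumerate}
\item[(i)] For $\gamma\in[-1+\frac1d,-\frac1d]$ we have
\[
\PP(>\phi_\gamma)=\Ku(X)\cap\D_{>\gamma},\qquad\PP(\leq\phi_\gamma)=\Ku(X)\cap\D_{\leq\gamma}.
\]
\item[(ii)] If $k=\C$ and $X$ is smooth with Picard group generated by $\OO(1)$, then $\KK$ is the orbit considered in \cite{PY}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The heart $\A^\gamma$ is contained in $\langle\A^{-1/d},\A^{-1/d}[-1]\rangle=\PP((\phi_+-1,\phi_++1])$. By \eqref{eq_half} and Lemma \ref{lem_heart}, it equals $\PP((\phi_\gamma,\phi_\gamma+1])$.

(ii) The orbit of \cite{PY} is that of the stability condition $\sigma(\alpha,-\frac12)$ of \cite[Theorem 3.3]{PY}, for $0<\alpha<\frac12$. Its heart $\mathcal C$ is the intersection of $\Ku(X)$ with a tilt of $\Coh^{-1/2}(X)$. Its central charge is
\[
d\bigl(c+\tfrac r2\bigr)-i\bigl(1-\tfrac d8+\tfrac{d\alpha^2}2\bigr)r,\qquad\text{with }d\leq5.
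\]
So a nonzero object of $\mathcal C$ has $r<0$, or $r=0$ and $c<0$. By (i) and Lemma \ref{lem_heart}, applied with $\phi=\phi_{-1/2}$ and $\theta=1$, we get $\mathcal C=\PP((1,2])$. The displayed central charge differs from $-Z$ by an element of $\mathrm{GL}_2^+(\R)$ preserving the positive real axis, so $\sigma(\alpha,-\frac12)\in\KK$.
\end{proof}

\subsection{Rotation functor and stability}

The pair $\OO,\OO(1)$ is exceptional, so the inclusion of $\Ku(X)$ has the left adjoint $i^*=\mathbb L_\OO\mathbb L_{\OO(1)}$. For $E\in\Ku(X)$, the object $\Phi(E)=i^*(E(1))$ is given by the triangle
\[
\RG(E(1))\otimes\OO\to E(1)\to\Phi(E).
\]
By \eqref{eq_serre}, the objects $E(1)$ are exactly those $F$ with $\RG(F(-1))=0$ and $\RHom(F,\OO)=0$. Again by \eqref{eq_serre}, the right mutation through $\OO$ is defined on $\Db(X)$. Hence $\Phi$ is an autoequivalence of $\Ku(X)$, whose inverse is given by the triangle
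\begin{equation}\label{eq_inverse}
\Phi^{-1}(E)(1)\to E\to\RG(E(-2))[3]\otimes\OO.
\end{equation}
Put $\Psi=\Phi[-1]$. Since $p_v(1)=d(r+c)$, this functor acts on classes by the map of determinant one
\[
(r,c)\longmapsto\bigl((d-1)r+dc,\,-r-c\bigr).
\]

\begin{prop}\label{prop_rotation}
The functor $\Psi$ preserves $\KK$. More precisely, $\Psi(\PP(\phi))=\PP(g(\phi))$ for an increasing function $g$ satisfying
\[
g(\phi+1)=g(\phi)+1,\qquad g(1)=\phi_+,\qquad g(\phi_-)=0.
\]
If $d\geq3$, then $g(\phi_+)\geq\phi_-$.
\end{prop}

\begin{proof}
Let $E\in\PP(>\phi_+)$. Then $E(1)\in\D_{>-1/d}$, so $\Hom(\Phi(E),T)=\Hom(E(1),T)=0$ for all $T\in\PP(\leq\phi_+)$. Thus $\Psi(E)\in\PP(>\phi_+-1)$.

Now let $E\in\PP(\leq\phi_+)$. Then $\Psi(E)\in\D^{\geq0}$ and
\[
\HH^0(\Psi(E))=\ker\bigl(H^0(E(1))\otimes\OO\to\HH^0(E)(1)\bigr).
\]
The subsheaf $F=\Psi(E)_{>-1/d}$ lies in $\Ku(X)$ by Proposition \ref{prop_restrict}, so $s(F)=0$. The quotient $(H^0(E(1))\otimes\OO)/F$ is an extension of a subsheaf of $\HH^0(E)(1)$ by $\HH^0(\Psi(E))/F$, so its slopes are at most $1$. Corollary \ref{cor_sub} gives $f(F)\leq0$, hence $F=0$. Thus $\Psi(E)\in\PP(\leq\phi_+)$.

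We have shown that $\Psi(\A^{-1/d})\subset\PP((\phi_+-1,\phi_++1])$. The class $(d,-1)$, of phase $\phi_+$, is sent to $(d(d-2),1-d)$. The latter has $f=-d$, so it has a phase $\theta\in(\phi_+-1,\phi_+)$. Since $\Psi$ preserves the orientation of $\Lambda\otimes\R$, Lemma \ref{lem_heart} gives $\Psi(\A^{-1/d})=\PP((\theta,\theta+1])$. Therefore $\Psi\cdot\sigma\in\KK$, and $g$ exists, with $g(\phi_+)=\theta$.

We have $(0,1)\mapsto(d,-1)$ and $g(1)\in(\theta,\theta+1)$, so $g(1)=\phi_+$. Similarly, $(d,1-d)\mapsto(0,-1)$ and $g(\phi_-)\in(\phi_+-1,\phi_+)$, so $g(\phi_-)=0$. If $d\geq3$, then $\theta$ is the phase of the slope $-\frac{d-1}{d(d-2)}\geq-1+\frac1d$.
\end{proof}

\section{Moduli of sheaves and Hilbert scheme of lines}

In this section we prove Theorem \ref{thm_gieseker}, deduce Theorem \ref{thm_lines}, and examine the ends of the interval of slopes.

Fix a class $v\ne0$ and a phase $\phi$ of $Z(v)$, chosen in $(0,1)$ if $r>0$. A family of semistable objects over a scheme $T$ of finite type is a $T$-perfect complex on $X\times T$ whose fibres over closed points lie in $\PP(\phi)$ and have class $v$. The moduli space $M_\sigma(\Ku(X),v)$ corepresents the functor of such families. A $T$-perfect complex whose fibres are sheaves is a $T$-flat sheaf. So it is enough to compare objects in order to identify $M_\sigma(\Ku(X),v)$ with $M_X(p_v)$. The latter exists and is projective in every characteristic, also in families \cite{La1,La2}. The triangles defining $\Phi^{\pm1}$ commute with base change, so these functors induce isomorphisms of moduli functors.

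\subsection{Proof of Theorem \ref{thm_gieseker}}

\begin{prop}\label{prop_a}
Let $v$ satisfy \emph{(a)}. The objects of $\PP(\phi)$ of class $v$ are exactly the slope semistable sheaves with Hilbert polynomial $p_v$. These sheaves are Gieseker semistable, and for them $\sigma$-stability, slope stability and Gieseker stability are equivalent.
\end{prop}

\begin{proof}
Let $\mu=c/r$. Apply Proposition \ref{prop_compare}(i) to $\gamma=\mu$ and to all $\gamma$ slightly smaller than $\mu$. It shows that $\PP(\phi)$ is the category of slope semistable sheaves of slope $\mu$ that lie in $\Ku(X)$.

Let $E$ be any slope semistable sheaf with Hilbert polynomial $p_v$. The groups $H^0$ and $H^3$ of $E$ and $E(-1)$ vanish, and $\chi(E)=\chi(E(-1))=0$. By Proposition \ref{prop_key},
\[
h^1(E)=h^2(E)\leq h^2(E(-1))=h^1(E(-1))\leq h^1(E).
\]
The equality case of Proposition \ref{prop_key}(ii) shows that $E\in\Ku(X)$.

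If $E$ is slope stable, it is Gieseker stable and is a simple object of $\PP(\phi)$, hence $\sigma$-stable. Otherwise there is an exact sequence $0\to F\to E\to G\to0$ of nonzero slope semistable sheaves of slope $\mu$. By Proposition \ref{prop_restrict}, $F$ and $G$ lie in $\PP(\phi)$, so their Hilbert polynomials are proportional to $p_v$. Then $E$ is neither $\sigma$-stable nor Gieseker stable, and it is Gieseker semistable by induction on $r$.
\end{proof}

\begin{prop}\label{prop_b}
Let $v$ satisfy \emph{(b)}. The objects of $\PP(\phi)$ of class $v$ are exactly the slope semistable sheaves with Hilbert polynomial $p_v$. All of them are slope stable and $\sigma$-stable.
\end{prop}

\begin{proof}
As $X$ is integral, $r$ and $f$ take integer values. We have $d\mu=f/r-1$. So for a pure sheaf $G$ with $f(G)=1$, slope semistability, slope stability and the condition $\mu^-(G)>-\frac1d$ are equivalent. Such a stable sheaf has $\mu(G)\leq0$, so $H^0(G(-1))=0$. If $H^0(G)\neq0$, then $G$ has rank one and contains $\OO$ with cokernel of dimension at most one, so $G\cong\OO$ by \eqref{eq_depth}.

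Let $E\in\PP(\phi)\subset\A^{-1/d}$ have class $v$. Let $G$ be the quotient of $\HH^0(E)$ by its torsion, and let $F$ be the kernel of $E\to G$ in $\Coh^{-1/d}(X)$. Since $r(E)>0$, we have $G\ne0$ and $f(G)\geq1$. So $f(G)=1$ and $f(F)=0$. Thus $G$ is slope stable, $\HH^0(F)$ has dimension at most one, and $\HH^{-1}(F)$ is zero or slope semistable of slope $-\frac1d$.

If $G\cong\OO$, then $r(F)\geq0$. So $F$ is a sheaf of dimension at most one with $s(F)=-1$, which is impossible. Hence $H^0(G)=0$. For $j\in\{0,-1\}$ and $i\leq1$ we get $H^i(F(j))=H^{i-1}(G(j))=0$. For $i\geq2$, the group $H^i(F(j))$ is dual to $\Hom(F,\OO(-2-j)[3-i])$, which vanishes by \eqref{eq_depth} and comparison of slopes. So $F\in\Ku(X)$, and $F\in\PP(\phi_++1)$ because $f(F)=0$. Since $F$ is a subobject of $E$, it is zero, and $E=G$.

Conversely, let $E$ be a slope stable sheaf with Hilbert polynomial $p_v$. Then $E\not\cong\OO$, so $H^0$ and $H^3$ of $E$ and $E(-1)$ vanish. Thus $h^1(E(j))=h^2(E(j))$ for $j\in\{0,-1\}$. Suppose that $H^2(E(-1))\neq0$. By Proposition \ref{prop_key}(ii), $h^1(E)<h^1(E(-1))$. By \eqref{eq_serre}, there is a non-split extension
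\[
0\to\OO(-1)\to\widetilde E\to E\to0.
\]
We have $h^1(\widetilde E(j))=h^1(E(j))$ for all $j$. So $F=\widetilde E_{>-1/d}$ is nonzero by Proposition \ref{prop_key}(i), and $f(F)\geq1$. A nonzero subsheaf of $\OO(-1)$ has $f\leq1-d<0$. A subsheaf of $E$ has $f\leq1$, with equality only if the quotient has dimension at most one. It follows that $F\cap\OO(-1)=0$ and that $E/F$ has dimension at most one. The pure sheaf $\widetilde E/F$ contains $\OO(-1)$ with cokernel $E/F$, so it equals $\OO(-1)$ by \eqref{eq_depth}. This splits the extension, a contradiction. Hence $H^2(E(-1))=0$, and $E\in\Ku(X)$ by Proposition \ref{prop_key}(ii).

Finally, a nonzero subobject of $E$ in $\A^{-1/d}$ is a sheaf of dimension at least two, so it has $f\geq1$. The quotient has $f=0$, so it lies in $\PP(\phi_++1)$. Thus $E$ is $\sigma$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gieseker}]
The first assertion follows from Propositions \ref{prop_a} and \ref{prop_b}. Let $d\geq3$. Up to sign, a nonzero class has phase in $(0,1]$, and condition (a) says that the phase lies in $(\phi_-,\phi_+]$. By Proposition \ref{prop_rotation}, $g$ maps $(\phi_+,1]$ into this interval, and $g^{-1}$ maps $(0,\phi_-]$ into it.
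\end{proof}

\subsection{Proof of Theorem \ref{thm_lines}}

By definition, $\Sigma(X)$ parametrizes the subschemes of $X$ with Hilbert polynomial $t+1$. Such a subscheme $\ell$ contains an integral curve of degree one. The finite morphism defined by $\OO(1)$ maps this curve isomorphically onto a line. Comparing Hilbert polynomials, $\ell$ is equal to this curve.

\begin{proof}[Proof of Theorem \ref{thm_lines}]
By Proposition \ref{prop_b}, $M$ is the projective scheme $M_X(p_{(1,0)})$. Its points are the torsion-free sheaves of rank one with Hilbert polynomial $\chi(\OO(t))-(t+1)$, and all of them are $\sigma$-stable objects of $\Ku(X)$. The sheaves $\II_\ell$ are among them. So are the sheaves $U(-1)$, because an Ulrich sheaf is Cohen--Macaulay of dimension three. The two kinds are distinct, since $\Hom(U(-1),\OO)=H^3(U(-3))^*=0$.

Let $E\in M$. If $\Hom(E,\OO)\neq0$, then $E$ is the ideal of a subscheme with Hilbert polynomial $t+1$. Otherwise $H^3(E(-2))=0$. As $E\in\PP(\frac12)$, Proposition \ref{prop_rotation} gives $\Phi^{-1}(E)\in\PP(\leq\phi_-)\subset\D^{\geq0}$. Then \eqref{eq_inverse} shows that $H^i(E(-2))=0$ for $i\leq1$. Since $\chi(E(-2))=0$, we get $\RG(E(-2))=0$, so $E(1)$ is Ulrich.

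The universal ideal defines a proper morphism $\Sigma(X)\to M$. By \eqref{eq_depth}, $\Hom(\II_\ell,\OO)=k$. So this morphism is injective on points, and its differential $\Hom(\II_\ell,\OO_\ell)\to\Ext^1(\II_\ell,\II_\ell)$ is injective. Hence it is a closed embedding.

Now assume that $X$ is smooth at the generic point $\eta$ of $\ell$. Let $\EE$ be a deformation of $\II_\ell$ over a local Artin $k$-algebra $A$. It remains to show that $\II_\ell\to\OO$ lifts to a morphism $\EE\to\OO_{X_A}$. Such a lift is injective with flat cokernel, so this will prove that the closed embedding is an isomorphism on completed local rings.

The complex $\RHom(\EE,\OO_{X_A})\cong\RG(\EE(-2))^\vee[-3]$ is perfect over $A$ and commutes with base change. The only nonzero cohomology groups of $\II_\ell(-2)$ are $H^2\cong k$ and $H^3\cong k$. So this complex is represented by $A\xrightarrow{\delta}A$ in degrees $0$ and $1$, and we must prove that $\delta=0$.

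Let $R=\OO_{X,\eta}$, a regular local ring of dimension two, and put $R_A=R\otimes A$. The Koszul resolution of its maximal ideal lifts to a resolution $0\to R_A\to R_A^{\oplus2}\to\EE_\eta\to0$. Therefore
\[
\Ext^1_{R_A}(\EE_\eta,R_A)\cong R_A/(x,y),
\]
where $x,y$ lift a regular system of parameters of $R$. This module is nonzero and flat over $A$, hence faithful. The generator of $\Ext^1(\EE,\OO_{X_A})=A/(\delta)$ reduces to a nonzero element of
\[
\Ext^1(\II_\ell,\OO)=H^0(\mathcal Ext^2(\OO_\ell,\OO))=H^0(\omega_\ell(2))=H^0(\OO_\ell),
\]
which does not vanish at $\eta$. By Nakayama's lemma, its localization generates $R_A/(x,y)$ as an $R_A$-module. So $\delta$ annihilates this module, and $\delta=0$.
\end{proof}

\subsection{The ends of the interval}\label{sec_endpoints}

The objects $E_p$ below were introduced for smooth threefolds in \cite{APR}, and $Q_1$ is the gluing object of \cite{FLZ}.

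\begin{prop}\label{prop_sharp}
Let $X$ be any del Pezzo threefold.
\begin{enumerate}
\item[(i)] Each of the classes $(0,1)$ and $(d,1-d)$ contains a $\sigma$-semistable object which is not a shift of a sheaf.
\item[(ii)] For every $\gamma>-\frac1d$, some $\sigma$-semistable object with phase in $(\phi_+,\phi_\gamma]$ is not a shift of a sheaf.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For a closed point $p$ we have $\RHom(\II_p,\OO(-1))=k[-2]$. The nontrivial extension $\OO(-1)[1]\to E_p\to\II_p$ is thus an object of $\A^{-1/d}$, of class $(0,1)$. Any $T\in\PP(>1)$ has the form $\Phi(E)$ with $E\in\PP(>\phi_-)\subset\D^{\leq0}$. The complexes $\RHom(T,\OO(-1))$, $\RG(\II_p)$ and $\RHom(E(1),\OO)$ vanish. Using these in turn, we get
\[
\Hom(T,E_p)=\Hom(T,\II_p)=\Hom(E(1),\II_p)=\Hom(E(1),\OO_p[-1])=0.
\]
So $E_p\in\PP((\phi_+,1])$, and $E_p\in\PP(1)$ because $r(E_p)=0$. The object $\Phi^{-1}(E_p)\in\PP(\phi_-)$ has class $(d,1-d)$. By \eqref{eq_inverse}, it has $\HH^1\cong\OO_p$.

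(ii) These objects lie in $\D^{[-1,0]}$ and have $r>0$. So if the statement fails, they are all sheaves, and $\PP(\leq\phi_\gamma)\subset\D^{\geq0}$. For $n\geq1$ put $Y=\OO(-n)[1]$ and $Q_n=i^*Y$. By adjunction, $Q_n\in\PP(>\phi_\gamma)$. The complexes $\RG(Y)$ and $\RG(Y(-1))$ are concentrated in degree two. Hence $Q_n$ is an iterated extension of $Y$ and of copies of $\OO(1)[-1]$, $\OO$ and $\OO[-1]$. It therefore lies in $\D_{\leq-1/d}[1]$, so $Q_n\in\PP((\phi_\gamma,\phi_++1])$. This gives
\[
0\leq(c-\gamma r)(Q_n)=(1+d\gamma)\,c(Q_n)-\gamma f(Q_n).
\]
On the other hand, $c(Q_n)=c(Y)-\chi(Y(-1))$ and $f(Q_n)=f(Y)-s(Y)$. Indeed, as additive functions of $Y$, the right-hand sides vanish on $\OO$ and $\OO(1)$ and agree with $c$ and $f$ on $\Ku(X)$. Thus $c(Q_n)\sim-dn^3/6$ and $f(Q_n)=O(n^2)$, a contradiction for large $n$.
\end{proof}

So Theorem \ref{thm_gieseker}(a) fails at the slope $-1+\frac1d$, and at slopes above $-\frac1d$ arbitrarily close to it. If $d=2$, the orbit of $(0,1)$ under $\Phi$ and the shift consists of $\pm(0,1)$ and $\pm(2,-1)$. By (i), each of these classes contains a semistable object which is not a shift of a sheaf.

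\section{Cubic threefolds}

In this section $X\subset\P^4_k$ is an arbitrary cubic hypersurface.

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
The functors $\Phi^{\pm1}$ preserve perfect complexes and the lattice $\Z^2$. So in (i) and (ii) we may assume that $v$ satisfies condition (a) of Theorem \ref{thm_gieseker}. Then $M_\sigma(\Ku(X),v)=M_X(p_v)$, and the phase $\phi$ lies in $(\phi_-,\phi_+]$.

(i) Let $E\in\PP(\phi)$ be stable and perfect. The cone of $E(2)\to\Phi(E)(1)$ is a sum of shifts of $\OO(1)$, so $i^*(E(2))\cong\Phi^2(E)$. Serre duality for the perfect complex $E$ gives
\[
\Ext^2(E,E)^*\cong\Hom(E(2),E[1])\cong\Hom(\Phi^2(E),E[1]).
\]
By Proposition \ref{prop_rotation}, $\Phi^2(E)$ is semistable of phase
\[
g(g(\phi))+2>g(0)+2=\phi_++1\geq\phi+1.
\]
Hence $\Ext^2(E,E)=0$. The deformations of the stable sheaf $E$ are unobstructed, so $M_X(p_v)$ is smooth at $E$.

(ii) For a smooth complex cubic threefold, every nonzero class in $\Z^2$ contains an object that is semistable for the stability conditions of \cite{BLMS}, by \cite[Theorem 1.1]{LLPZ}. By Proposition \ref{prop_compare}(ii) and Theorem \ref{thm_gieseker}, every such cubic carries a Gieseker semistable sheaf with Hilbert polynomial $p_v$. The relative moduli scheme of these sheaves is projective over the space $\P^{34}_\Z$ of all cubics \cite{La2}. Its image is closed and contains the smooth complex cubics, so it is the whole of $\P^{34}_\Z$. Thus $M_X(p_v)\neq\emptyset$.

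(iii) By Bridgeland's deformation theorem \cite{Bri}, the orbit of a stability condition whose central charge is an isomorphism $\Lambda\otimes\R\to\C$ is open. In particular, $\KK$ is open and connected. Let $\tau$ be in its closure. Semistability of an object is a closed condition, so every $\sigma$-semistable object is $\tau$-semistable. By (ii) and the support property, there is a constant $C>0$ with $|Z_\tau(v)|\geq C\|v\|$ for all $v\in\Z^2$. So $Z_\tau$ is an isomorphism. The orbit of $\tau$ is then open, hence meets $\KK$, and $\tau\in\KK$.
\end{proof}

\end{document}
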